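# Very moving but not big when $n \ge 5$ and $2 \le k \le n-2$

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Claire Voisin conjectured that a smooth subvariety of a complex projective manifold has big class if its deformations pass through a general point with a general tangent space. She proved this for curves and divisors, and showed that it implies the generalized Hodge conjecture for complete intersections of coniveau 2. This paper disproves the conjecture for all other dimensions of the subvariety, in every ambient dimension $n \ge 5$. The weaker conjecture that also assumes an ample normal bundle is false too. The obstruction comes from a nef class on a special member of a family of projective bundles.

## 1. Introduction

Let $Y$ be a smooth, connected, complex projective variety of dimension $n$, and let $V \subset Y$ be a smooth, connected subvariety of dimension $k$, with $0<k<n$. Conjecture 0.7 of Voisin's paper [V] states that the class of $V$ is big if $V$ is very moving. The main result here is the following.

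**Theorem 1**: *Suppose that $n \ge 5$ and $2 \le k \le n-2$. There is a smooth, rational, projective variety $Y$ of dimension $n$ with a smooth, connected, very moving subvariety $V$ of dimension $k$ whose class is not big. If $n \ge 2k$, then $V$ can be taken isomorphic to $\mathbb{P}^2 \times \mathbb{P}^{k-2}$, with ample normal bundle.*

The terms are those of [V]. The subvariety $V$ is *very moving* if, for a general point $y \in Y$ and a general $k$-dimensional subspace of $T_yY$, some smooth deformation of $V$ passes through $y$ with that tangent space. A class is *big* if it is an interior point of the cone of effective classes, inside the real span of the algebraic classes of its degree. A *very general* point of a variety is one that lies outside a certain countable union of proper closed subvarieties.

The smallest example is easy to state. Let $N$ be the cokernel of a very general map $\mathcal{O}(-1)^{6} \to \mathcal{O}^{10}$ on $\mathbb{P}^2$. Take $Y$ to be the fivefold of lines in the fibers of $N$, and take $V$ to be the plane defined by a general section of $N$.

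The next theorem shows that two natural ways of strengthening the hypothesis do not repair the conjecture.

**Theorem 2**: *Fix $j \ge 1$ and $m \ge \max(5, j(j+3))$. There is a smooth, rational, projective variety $Y$ of dimension $m+2$ and a subvariety $V \cong \mathbb{P}^2$, with ample normal bundle, whose class is not big although both of the following hold:*

- *A general $j$-jet of a smooth surface at a general point of $Y$ is the $j$-jet of a smooth deformation of $V$.*
- *The class of $V$ contains a smooth, closed form that is strictly strongly positive at every point of $Y$.*

**a) Earlier work**

Peternell [P] asked whether a smooth subvariety with ample normal bundle has big class. This is so for divisors, and Ottem [O1] proved it for curves. Voisin gave counterexamples in codimension 2 ([V], Proposition 2.4). Her subvarieties move, but a holomorphic form vanishes on them, so they are not very moving. This led her to the conjecture.

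She proved the conjecture for curves, for divisors, and for subvarieties of Grassmannians of lines. In Remark 2.6 of [V] she proposed the weaker version with ample normal bundle. Theorem 0.8 of [V] shows that either version implies the generalized Hodge conjecture for complete intersections of coniveau 2. Halic ([H], Section 4.2) obtained bigness in some further special cases. I know of no earlier counterexample to either version.

Given Voisin's positive results, Theorem 1 decides the conjecture for every pair $(k,n)$ except $(2,4)$. Surfaces in fourfolds are not settled here. Voisin's application to the generalized Hodge conjecture needs bigness only for certain subvarieties of varieties of lines, and Theorem 1 says nothing about those.

**b) Sources of the method**

The averaging construction in Section 6 is taken from Taubes [T1], [T2], and it goes back to Gromov [G]. It produces a closed, positive current by integrating the currents of a family of holomorphic subvarieties against a measure on the parameter space. The result is strictly positive when the tangent spaces of the family fill an open set at every point. This requirement, which is (2.3) in [T2], is an everywhere version of being very moving. Such an average gives the second bullet of Theorem 2. The obstructing class in Section 3 is the class of a moving subvariety, and it can be written as a similar average.

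The idea of proving that a class is not big by specializing the ambient variety is taken from Ottem [O2], who applied it to the second Chern class of a hyperkähler fourfold. The obstructing class on the special fiber is basepoint free in the sense of Fulger and Lehmann [FL]. The special bundles on the plane are among the generalized Schwarzenberger bundles of Arrondo [A]. What is new is the observation that a family of subvarieties can become very moving under a deformation that preserves such an obstruction.

## 2. The argument for Theorem 1

Call a real $(k,k)$-form *non-negative* if its restriction to each complex $k$-plane is a non-negative multiple of the volume form of that plane. The usual way to show that $[V]$ is not big is to find a closed, non-negative form $\theta \ne 0$ with $\int_V \theta = 0$. This cannot work if $V$ is very moving. Indeed, $\theta$ is positive on an open set of $k$-planes, and one of these planes is tangent to a deformation of $V$.

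The plan is to construct the obstruction on a different variety. There will be a smooth family $\{Y_t\}$, each member carrying a family of subvarieties $V$. On the special member $Y_0$, a second family of subvarieties $Z_p$ is averaged to give a closed, positive current $\Theta$. A general $Z_p$ misses a general $V$, so the class $\alpha$ of $\Theta$ vanishes on $[V]$. The current $\Theta$ does not survive the deformation. However, $\alpha$ remains non-negative on the subvarieties of a very general $Y_t$, because these specialize to effective cycles on $Y_0$. On such a $Y_t$, the subvarieties $V$ turn out to be very moving.

The outcome is recorded by the following notion. An *obstructed triple of type $(k,n)$* consists of a smooth, connected, projective variety $Y$ of dimension $n$, a globally generated vector bundle $E$ on $Y$ of rank $n-k$, and a class $\alpha \in H^{2k}(Y;\mathbb{Q})$, such that:

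- *$\alpha\cdot[\Gamma] \ge 0$ for every $k$-dimensional subvariety $\Gamma\subset Y$, with strict inequality for at least one $\Gamma$.*
- *$\alpha \cdot c_{n-k}(E) = 0$.*
- *There is a point $y$ and a section $s$ of $E$ with $s(y)=0$ and $ds_y$ surjective, with the following property. Let $\Pi = \ker ds_y$. Then $\sigma \mapsto d\sigma_y|_\Pi$ maps the space of sections vanishing at $y$ onto $\mathrm{Hom}(\Pi, E_y)$.*

(2.1)

A pair $(y,s)$ as in the third bullet is said to be *regular*.

**Proposition 2.1**: *Let $(Y,E,\alpha)$ be an obstructed triple of type $(k,n)$. The zero locus of a general section of $E$ is non-empty and smooth of dimension $k$. Each of its connected components is very moving, and has a class that is not big.*

*Proof of Proposition 2.1*: Let $I \subset Y \times H^0(E)$ be the set of pairs $(y,s)$ with $s(y)=0$. Since $E$ is globally generated, $I$ is a vector bundle over $Y$, so it is smooth and irreducible. Its tangent space at $(y,s)$ consists of the pairs $(w,\sigma)$ with $ds_y(w)+\sigma(y)=0$. Thus the projection $I \to H^0(E)$ is a submersion exactly on the open set $I^\circ$ where $ds_y$ is surjective. This set is not empty, so the projection is dominant. By generic smoothness, there is a dense Zariski open set $H^\circ\subset H^0(E)$ over which the projection is smooth, with non-empty fibers of dimension $k$. Let $I' \subset I^\circ$ be the preimage of $H^\circ$.

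Let $\mathrm{Gr}_k(TY)$ be the bundle of $k$-planes in $TY$, and define

$$G: I^\circ \to \mathrm{Gr}_k(TY), \qquad G(y,s) = \ker ds_y . \tag{2.2}$$

This map covers the submersion $I^\circ\to Y$. Use $ds_y$ to identify $T_yY/\Pi$ with $E_y$. The differential of $G$ along the fiber over $y$ is then $\sigma \mapsto -d\sigma_y|_\Pi$. Therefore $G$ is a submersion at a regular pair. It follows that $G$ is dominant, and so $G(I')$ contains a dense Zariski open set.

The Stein factorization of $I' \to H^\circ$ exhibits the connected components of the zero loci as the fibers of one smooth family. The base of this family is irreducible because $I'$ is. Thus each component $V$ is very moving.

The classes of the components of a zero locus add up to $c_{n-k}(E)$. The first two bullets of (2.1) therefore give $\alpha\cdot[V]=0$. By the first bullet, $\alpha$ is a non-zero linear function on the space of algebraic classes, and it is non-negative on the effective cone. Such a function is positive at every interior point of the cone. Hence $[V]$ is not big. ∎

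Section 3 arranges the first two bullets of (2.1). Section 4 arranges the third, for the types $(2,m+2)$ with $m\ge 3$ and for the type $(3,5)$. Section 5 obtains the remaining types and proves Theorem 1. Section 6 proves Theorem 2.

## 3. The current $\Theta$

**a) Notation**

Let $N$ be a vector bundle of rank $m+1\ge 2$ on a smooth projective variety $B$. Write $\pi: \mathbb{P}(N) \to B$ for the bundle of *lines* in $N$, and $\mathcal{O}(-1) \subset \pi^*N$ for the tautological subbundle. Set

$$\xi = c_1(\mathcal{O}(1)) \qquad\text{and}\qquad E_N = \pi^*N/\mathcal{O}(-1). \tag{3.1}$$

The bundle $E_N$ has rank $m$, and it is globally generated if $N$ is. Since $\pi_*E_N = N$, the sections of $E_N$ correspond bijectively to those of $N$. The section of $E_N$ that corresponds to $s\in H^0(N)$ is denoted by $\bar s$.

Where $s \ne 0$, the section $\bar s$ is transverse to zero, and its zero locus is the graph of $x \mapsto [s(x)]$. If $s$ has no zeros, then this graph is a copy of $B$ with normal bundle $N/\mathcal{O}s$.

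**b) The special bundle**

Fix integers $k,m\ge 1$ and a vector space $U$ of dimension $k+1$. The construction needs the following input:

*A smooth, connected, $k$-dimensional closed subvariety $B$ of the Grassmannian of lines in $\mathbb{P}(U)$, whose lines cover $\mathbb{P}(U)$.*

(3.2)

Let $S \subset U\otimes \mathcal{O}_B$ be the tautological bundle of rank 2. Define

$$N_0 = \mathrm{Sym}^m S^*, \qquad Y_0 = \mathbb{P}(N_0), \qquad E_0 = E_{N_0}. \tag{3.3}$$

A point of $Y_0$ is a pair $(x,[g])$, where $x \in B$ and $g$ is a non-zero form of degree $m$ on the line $\mathbb{P}(S_x)$. The dimension of $Y_0$ is $k+m$.

**Proposition 3.1**: *There is a class $\alpha \in H^{2k}(Y_0;\mathbb{Q})$ with the following properties:*

- *$\alpha\cdot[\Gamma]\ge 0$ for every $k$-dimensional subvariety $\Gamma \subset Y_0$.*
- *$\alpha\cdot h^m>0$ for every ample class $h$.*
- *$\alpha\cdot c_m(E_0)=0$.*

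*Proof of Proposition 3.1*: The proof has two parts.

*Part 1*: Let $\mathcal{D}$ be the variety of triples $(x,[g],p)$ with $(x,[g]) \in Y_0$, $p \in \mathbb{P}(S_x)$ and $g(p)=0$. It is a $\mathbb{P}^{m-1}$-bundle over $\mathbb{P}(S)$, so it is smooth of dimension $k+m$. There are two projections,

$$\mu: \mathcal{D} \to Y_0 \qquad\text{and}\qquad \varphi:\mathcal{D}\to\mathbb{P}(U).$$

The map $\mu$ is finite because each $g$ has finitely many zeros. It is flat because it is a finite map between smooth varieties of the same dimension. The map $\varphi$ is surjective by (3.2). For general $p$, the fiber $\varphi^{-1}(p)$ is smooth of dimension $m$, and $\mu$ embeds it in $Y_0$ as

$$Z_p = \{(x,[g]) : p\in \mathbb{P}(S_x) \text{ and } g(p)=0\}.$$

Let $\nu$ be the Fubini–Study volume form on $\mathbb{P}(U)$, scaled to have total mass 1. Average the currents of integration over the $Z_p$: for a $2m$-form $\upsilon$ on $Y_0$, set

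$$\Theta(\upsilon) = \int_{p\in\mathbb{P}(U)} \Big(\int_{Z_p}\upsilon\Big)\,\nu = \int_{\mathcal{D}} \mu^*\upsilon\wedge\varphi^*\nu . \tag{3.4}$$

This is a closed current. Its class is $\alpha=\mu_*\varphi^*[\nu]$. Since $[\nu]$ is the class of a point, $\alpha=[Z_p]$ for general $p$.

*Part 2*: Let $\Gamma \subset Y_0$ be a subvariety of dimension $k$. Because $\mu$ is flat, $\mu^*[\Gamma]$ is the class of the effective $k$-cycle $\Gamma'$ of the scheme $\mu^{-1}(\Gamma)$ (see Sections 1.7, 8.1 and 19.2 of [F]). The form $\varphi^*\nu$ is non-negative, so the projection formula gives

$$\alpha\cdot[\Gamma] = \int_{\Gamma'}\varphi^*\nu \ \ge\ 0 .$$

This proves the first bullet. The second holds because $Z_p$ is non-empty of dimension $m$.

For the third, fix a general $p$ and a form $f \in \mathrm{Sym}^mU^*$ with $f(p)\neq 0$. Restricting $f$ to the lines of $B$ gives a section of $N_0$, and hence a section $\bar f$ of $E_0$. This section vanishes at $(x,[g])$ exactly when $f|_{S_x}$ is a multiple of $g$. That cannot happen on $Z_p$, where $g(p)=0$. Thus the rank $m$ bundle $E_0$ has a section with no zeros on $Z_p$, and so $c_m(E_0)\cdot[Z_p]=0$. ∎

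**c) Deformations of the special bundle**

Let $\Sigma$ be a smooth, irreducible, quasi-projective variety with a base point $0$. Let $\mathcal{N}$ be a vector bundle on $B\times\Sigma$ whose restriction to $B \times\{0\}$ is $N_0$. Write $N_t$ for its restriction to $B\times\{t\}$, and set $Y_t=\mathbb{P}(N_t)$ and $E_t=E_{N_t}$.

By the Leray–Hirsch theorem, $\alpha$ is a polynomial in $\xi$ with coefficients in $H^*(B;\mathbb{Q})$. The same polynomial defines a class on $\mathcal{Y}=\mathbb{P}(\mathcal{N})$, and hence on each $Y_t$. These classes are also denoted by $\alpha$.

**Proposition 3.2**: *If $t\in\Sigma$ is very general, then $(Y_t,E_t,\alpha)$ obeys the first two bullets of (2.1) with $n=k+m$.*

*Proof of Proposition 3.2*: Choose an ample class on $Y_0$ of the form $h=\xi+\pi^*h_B$, with $h_B$ a divisor class on $B$. The classes $\alpha$, $h$ and $c_m(E_{\mathcal{N}})$ are defined on $\mathcal{Y}$, and $\mathcal{Y}\to\Sigma$ is smooth and proper with connected base. So Proposition 3.1 gives

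$$\alpha\cdot c_m(E_t)=0 \qquad\text{and}\qquad \alpha\cdot h^m>0 \qquad\text{on every } Y_t .$$

Since $h^m$ is algebraic on $Y_t$, the class $\alpha$ is non-zero on some $k$-dimensional subvariety. It remains to show that $\alpha$ is non-negative on all of them. This is the specialization argument used in [O2].

The relative Hilbert scheme of $\mathcal{Y}\to\Sigma$ has countably many irreducible components, each projective over $\Sigma$. Take $t$ outside the images of the components that do not map onto $\Sigma$, and let $\Gamma\subset Y_t$ be a $k$-dimensional subvariety. It lies in a component that maps onto $\Sigma$. Join $\Gamma$ to a point over $0$ by an irreducible curve in this component, and normalize the curve.

The result is a flat family of projective subschemes of $\mathcal{Y}$ over a smooth, connected curve. One member is $\Gamma$ and another lies in $Y_0$. Hence $\Gamma$ is homologous in $\mathcal{Y}$ to an effective $k$-cycle on $Y_0$. Proposition 3.1 now gives $\alpha\cdot[\Gamma]\ge 0$. ∎

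## 4. Deformations and transversality

This section describes two families $\mathcal{N}$ whose general members have regular pairs. A very general parameter can be chosen in any given non-empty Zariski open subset of $\Sigma$, so Proposition 3.2 can be combined with the open conditions found below.

**a) A criterion for regular pairs**

**Lemma 4.1**: *Let $s$ be a section of $N$ with $s(x) \ne 0$. Suppose that $\sigma\mapsto (d\sigma_x \bmod s(x))$ maps the space of sections of $N$ vanishing at $x$ onto $\mathrm{Hom}(T_xB,\,N_x/\mathbb{C}s(x))$. Set $y=[s(x)]$. Then $(y,\bar s)$ is a regular pair for $E_N$.*

*Proof of Lemma 4.1*: Near $y$, the section $\bar s$ is transverse to zero and its zero locus is a graph. So $d\pi$ identifies $\Pi=\ker d\bar s_y$ with $T_xB$. The fiber of $E_N$ at $y$ is $N_x/\mathbb{C}s(x)$. If $\sigma(x)=0$, then $\bar\sigma(y)=0$, and $d\bar\sigma_y$ is $d\sigma_x\circ d\pi$ followed by the projection to this fiber. The hypothesis is therefore the required surjectivity. ∎

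**b) Bundles on the plane**

Take $k=2$, and let $B=\mathbb{P}(U^*)\cong\mathbb{P}^2$ be the space of all lines in the plane $\mathbb{P}(U)$. This obeys (3.2). Set

$$r=m+1,\qquad c=\tfrac12 m(m+1),\qquad H=\mathrm{Sym}^mU^* ,$$

so that $\dim H=c+r$. A form vanishes on a line exactly when it is divisible by the equation of that line. This gives an exact sequence

$$0\to \mathrm{Sym}^{m-1}U^*\otimes\mathcal{O}(-1)\to H\otimes\mathcal{O}\to N_0\to 0 . \tag{4.1}$$

Identify $\mathrm{Sym}^{m-1}U^*$ with $\mathbb{C}^c$. Let $\mathcal{A}$ be the vector space of all maps $A:\mathbb{C}^c\otimes\mathcal{O}(-1)\to H\otimes\mathcal{O}$. Let $\Sigma\subset\mathcal{A}$ be the Zariski open set of maps that are injective on every fiber, with base point the map in (4.1). The cokernels $N_A$ form a vector bundle on $B\times\Sigma$, and each is generated by $H$.

Fix $x\in B$ and affine coordinates $(u,v)$ centered at $x$. In this chart, $A=A_0+uA_1+vA_2$ with each $A_i\in\mathrm{Hom}(\mathbb{C}^c,H)$. The fiber of $N_A$ at $x$ is $N_x=H/A_0(\mathbb{C}^c)$. The elements of $H$ that vanish at $x$ are the $A_0a$ with $a\in\mathbb{C}^c$. As a section of $N_A$, such an element equals $-uA_1a-vA_2a$. Up to sign, its derivative at $x$ is thus given by the map

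$$\mathbb{C}^c\to N_x\oplus N_x,\qquad a\mapsto (A_1a,\ A_2a) \bmod A_0(\mathbb{C}^c). \tag{4.2}$$

When $A_0$ is fixed and $(A_1,A_2)$ varies, every linear map $\mathbb{C}^c\to N_x\oplus N_x$ occurs as (4.2).

**Proposition 4.2**: *If $m\ge 3$ and $A\in\Sigma$ is very general, then $(\mathbb{P}(N_A),E_{N_A},\alpha)$ is an obstructed triple of type $(2,m+2)$, and $N_A$ is ample.*

*Proof of Proposition 4.2*: The proof has two parts.

*Part 1*: Fix $x\in B$ and a non-zero $s\in H$. Consider the following conditions on $A\in\mathcal{A}$: the map $A_0$ is injective, $s$ is not in its image, and the composition of (4.2) with the projection to $(N_x/\mathbb{C}s(x))^{2}$ is surjective. These conditions are Zariski open. The target has dimension $2m$, and $c\ge 2m$ when $m\ge 3$, so they can be met. Lemma 4.1 then supplies a regular pair for general $A$. Proposition 3.2 supplies the other two bullets of (2.1).

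*Part 2*: For a non-zero $\ell\in H^*$, the composition $\ell\circ A$ consists of $c$ linear forms in three variables. View it as a $3\times c$ matrix. The map $A\mapsto \ell\circ A$ is linear and surjective, and the matrices of rank at most 1 have codimension $2(c-1)$. When $m\ge3$,

$$2(c-1)>c+m=\dim\mathbb{P}(H^*).$$

So for general $A$, the matrix $\ell\circ A$ has rank at least 2 for every $\ell\ne0$. The projection

$$\mathbb{P}(N_A^*)=\{(x,[\ell]): \ell\circ A(x)=0\}\to\mathbb{P}(H^*)$$

is then injective, and hence finite. It pulls back the hyperplane bundle to $\mathcal{O}_{\mathbb{P}(N_A^*)}(1)$. This line bundle is therefore ample, which means that $N_A$ is ample. ∎

The inequality $c\ge 2m$ fails when $m=2$. This is why the construction does not reach surfaces in fourfolds.

**c) Bundles on the quadric threefold**

Take $k=3$ and $m=2$. Give $U=\mathbb{C}^4$ a symplectic form, and let $B$ be the variety of Lagrangian planes in $U$. It is smooth of dimension 3, and it obeys (3.2) because every vector lies in a Lagrangian plane. The tangent bundle of $B$ is $\mathrm{Sym}^2S^*$, which is $N_0$.

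The Plücker embedding identifies $B$ with a smooth quadric $\{q(x,x)=0\}$ in $\mathbb{P}(W)$, where $\dim W=5$ and $q$ is a non-degenerate symmetric form. For $x \neq 0$ in the cone over $B$, let $x^\perp$ be its $q$-orthogonal complement. The tangent space of $B$ at $[x]$ is $\mathrm{Hom}(\mathbb{C}x,\,x^\perp/\mathbb{C}x)$, and $q$ is non-degenerate on $x^\perp/\mathbb{C}x$. Hence $N_0\cong T_B\cong\Omega^1_B(2)$.

The local sections of $\Omega^1_{\mathbb{P}(W)}(2)$ are the $W^*$-valued functions $\eta$, homogeneous of degree 1, such that $\eta(x)$ annihilates $x$. Each skew form $\psi$ on $W$ gives a global section $x\mapsto\psi(\cdot,x)$, and these sections generate the bundle.

Let $\Sigma$ be the set of skew forms $\omega$ on $W$ for which $\beta=q+\omega$ is non-degenerate. If $[x]\in B$, then $\beta(x,x)=0$. So $x\mapsto\beta(\cdot,x)$ is a section of $\Omega^1_{\mathbb{P}(W)}(2)|_B$, and it has no zeros. Define $N_\omega$ by the exact sequence

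$$0\to\mathcal{O}_B\xrightarrow{\ \beta(\cdot,x)\ }\Omega^1_{\mathbb{P}(W)}(2)|_B\to N_\omega\to0 . \tag{4.3}$$

These are globally generated bundles of rank 3, and they form a vector bundle on $B\times\Sigma$. When $\omega=0$, the sequence (4.3) is the conormal sequence of $B$ twisted by $\mathcal{O}(2)$. So the bundle at $\omega=0$ is $N_0$.

**Proposition 4.3**: *If $\omega\in\Sigma$ is very general, then $(\mathbb{P}(N_\omega),E_{N_\omega},\alpha)$ is an obstructed triple of type $(3,5)$.*

*Proof of Proposition 4.3*: By Proposition 3.2, it is enough to verify the hypothesis of Lemma 4.1 for general $\omega$. This takes three steps.

*Step 1*: Fix $[x]\in B$. For general $\omega$, the linear form $\omega(\cdot,x)$ is not a multiple of $q(\cdot,x)$. The hyperplane $R=\ker\beta(\cdot,x)$ is then different from $x^\perp$, and both contain $x$. Choose a basis $x,e_1,e_2,e_3,e_4$ of $W$ such that

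$$x^\perp=\langle x,e_1,e_2,e_3\rangle\qquad\text{and}\qquad R=\langle x,e_1,e_2,e_4\rangle .$$

The form $q$ is non-degenerate on the three-dimensional space $x^\perp/\mathbb{C}x$, so it does not vanish identically on $\langle e_1,e_2\rangle$. Choose the basis so that $q(e_1,e_1)\ne0$.

The fiber $N_x$ of $N_\omega$ at $[x]$ is the annihilator of $x$ in $W^*$ modulo $\beta(\cdot,x)$. This is the dual of $R/\mathbb{C}x$. Choose a section $s$ such that $s(x)$ is non-zero and annihilates $e_1$ and $e_4$. Then $N_x/\mathbb{C}s(x)$ is the dual of $\langle e_1,e_4\rangle$, while the tangent space of $B$ is identified with $\langle e_1,e_2,e_3\rangle$.

*Step 2*: The section of $N_\omega$ given by a skew form $\psi$ vanishes at $[x]$ exactly when

$$\psi(\cdot,x)=\lambda\,\beta(\cdot,x)\quad\text{for some }\lambda\in\mathbb{C}. \tag{4.4}$$

In that case the same section is represented on the cone over $B$ by $x'\mapsto(\psi-\lambda\beta)(\cdot,x')$. This function is linear in $x'$ and vanishes at $x$. The derivative of the section at $[x]$, modulo $s(x)$, is therefore given by the six numbers

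$$(\psi-\lambda\beta)(e_a,e_b)\qquad\text{with } a\in\{1,4\}\text{ and } b\in\{1,2,3\}. \tag{4.5}$$

The task is to show that these six numbers can be prescribed.

*Step 3*: First take $\lambda=0$, so that $\psi$ is any skew form on $W/\mathbb{C}x$. The $(1,1)$ entry of (4.5) is then zero. The other five entries can be chosen freely, since they involve five different unordered pairs of distinct indices.

Next choose $\epsilon\in W^*$ with $\epsilon(x)=1$, and set

$$\psi(w,w')=\beta(w,x)\,\epsilon(w')-\beta(w',x)\,\epsilon(w).$$

This obeys (4.4) with $\lambda=1$. The $(1,1)$ entry of (4.5) is now $-q(e_1,e_1)$, which is not zero. The two cases together span all of $\mathbb{C}^6$. ∎

## 5. The remaining dimensions

**Proposition 5.1**: *Let $(Y,E,\alpha)$ be an obstructed triple of type $(k,n)$, and let $b\ge0$. Then*

$$Y'=Y\times\mathbb{P}^b,\qquad E'=E\boxtimes\mathcal{O}(1),\qquad \alpha'=\alpha\times[\mathrm{point}]$$

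*is an obstructed triple of type $(k+b,n+b)$.*

*Proof of Proposition 5.1*: The bundle $E'$ is globally generated of rank $n-k$.

Let $\Gamma'\subset Y'$ be a subvariety of dimension $k+b$. Its fiber over a general point of $\mathbb{P}^b$ is either empty or an effective $k$-cycle on $Y$, and $\alpha'\cdot[\Gamma']$ is the value of $\alpha$ on that cycle. This is non-negative. It is positive if $\Gamma'=\Gamma\times\mathbb{P}^b$ with $\alpha\cdot[\Gamma]>0$. Also, $\alpha'\cdot c_{n-k}(E')=\alpha\cdot c_{n-k}(E)=0$.

Let $(y,s)$ be a regular pair for $E$, with $\Pi=\ker ds_y$. In affine coordinates $\tau_1,\dots,\tau_b$ on $\mathbb{P}^b$, the sections of $E'$ are the sums $\sigma_0+\sum\tau_i\sigma_i$ with each $\sigma_i\in H^0(E)$. View $s$ as such a section. It vanishes at $(y,0)$, where its derivative is surjective with kernel $\Pi\oplus\mathbb{C}^b$. If $\sigma_0(y)=0$, then the derivative of $\sigma_0+\sum\tau_i\sigma_i$ on this kernel is

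$$\big(d\sigma_0|_\Pi,\ \sigma_1(y),\ \dots,\ \sigma_b(y)\big).$$

The first entry is arbitrary because $(y,s)$ is regular. The others are arbitrary because $E$ is globally generated. So $((y,0),s)$ is regular. ∎

*Proof of Theorem 1*: Set $m=n-k$. If $m\ge3$, apply Proposition 5.1 with $b=k-2$ to the triple from Proposition 4.2. If $m=2$, then $k\ge3$ because $n\ge5$, and one applies Proposition 5.1 with $b=k-3$ to the triple from Proposition 4.3. In both cases the result is an obstructed triple of type $(k,n)$. Its variety is rational, being a projective bundle over a rational variety. Proposition 2.1 then gives $V$.

Now suppose that $n\ge2k$. Then $m\ge3$ and $m\ge k$. Let $N'=N_A\boxtimes\mathcal{O}(1)$ on $\mathbb{P}^2\times\mathbb{P}^{k-2}$, so that $Y'=\mathbb{P}(N')$ and $E'=E_{N'}$. The bundle $N'$ is ample and globally generated, and its rank $m+1$ exceeds the dimension $k$ of its base. A general section $s$ of $N'$ therefore has no zeros. By Section 3a, the subvariety $V$ is a copy of $\mathbb{P}^2\times\mathbb{P}^{k-2}$ with normal bundle $N'/\mathcal{O}s$. This is a quotient of an ample bundle, so it is ample. ∎

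## 6. The current $\Phi$

This section proves Theorem 2 by averaging over the deformations of $V$ itself.

**a) Averaging the zero loci**

A real $(n-k,n-k)$-form $\Phi$ is *strictly strongly positive* at $y$ if $\Phi\wedge\theta$ is a positive volume form at $y$ for every non-zero, non-negative $(k,k)$-form $\theta$ at $y$. This is an open condition. The proof of the next proposition follows the scheme of [T2]: average over a small family attached to each point, and then pass to a finite cover.

**Proposition 6.1**: *Let $E$ be a globally generated bundle of rank $n-k$ on $Y$. Suppose that each $y\in Y$ belongs to a regular pair $(y,s_y)$ in which $s_y$ is everywhere transverse to zero. Then $c_{n-k}(E)$ contains a smooth, closed form that is strictly strongly positive at every point.*

*Proof of Proposition 6.1*: Write $V_s$ for the zero locus of $s$. Given $y$, choose a smooth function $\chi_y\ge0$ on $H^0(E)$ with integral 1, which is positive at $s_y$ and has compact support in the open set of transverse sections. Define a current by

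$$\Phi_y(\upsilon)=\int_{H^0(E)}\Big(\int_{V_s}\upsilon\Big)\chi_y(s)\,ds . \tag{6.1}$$

It is closed, it has type $(n-k,n-k)$, and its class is $c_{n-k}(E)$.

Let $I\to Y$ be the vector bundle from the proof of Proposition 2.1. The current $\Phi_y$ is the fiber integral of the pull-back to $I$ of $\chi_y\,ds$. That pull-back is smooth with compact support, so $\Phi_y$ is a smooth form.

On the support of the pull-back, $I\to H^0(E)$ is a holomorphic submersion with fibers $V_s$. Fix a Hermitian metric on $Y$. If $\theta$ is a real $(k,k)$-form at a point $z\in Y$, it follows that

$$(\Phi_y\wedge\theta)|_z=\Big(\int_{\{s\,:\,s(z)=0\}}\theta(T_zV_s)\,\chi_y(s)\,d\rho_z(s)\Big)\,\mathrm{vol}_z . \tag{6.2}$$

Here $\theta(T_zV_s)$ is the ratio of $\theta$ to the volume form on that plane, and $\rho_z$ is a smooth, positive density on the transverse sections that vanish at $z$. In particular, $\Phi_y\wedge\theta\ge0$ whenever $\theta$ is non-negative.

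Now take $z=y$. Since $(y,s_y)$ is regular, the planes $T_yV_s$ with $s$ near $s_y$ fill an open subset of the Grassmannian of $T_yY$. A non-zero $\theta$ defines a non-zero real analytic function on this Grassmannian, and such a function cannot vanish on an open set. So (6.2) is positive when $\theta$ is non-zero and non-negative. Thus $\Phi_y$ is strictly strongly positive at $y$, and hence on a neighborhood of $y$.

Choose a finite set $\Xi\subset Y$ for which these neighborhoods cover $Y$. The form $\Phi=|\Xi|^{-1}\sum_{y\in\Xi}\Phi_y$ has the required properties. ∎

**b) Jets of the bundles on the plane**

The notation is that of Section 4b.

**Proposition 6.2**: *Suppose that $m\ge\max(5,j(j+3))$ and that $A\in\Sigma$ is general.*

- *The space $H$ maps onto the $j$-jets of sections of $N_A$ at a general point of $B$.*
- *The map (4.2) is surjective at every point of $B$.*
- *Each point of $\mathbb{P}(N_A)$ has the form $[s(x)]$ for some $x\in B$ and some $s\in H$ with no zeros.*

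*Proof of Proposition 6.2*: The three bullets are proved in turn.

*Part 1*: Fix $x$ and the coordinates $(u,v)$. The requirement that $A_0$ be injective and that $H$ map onto the $j$-jets of the cokernel at $x$ is Zariski open in $\mathcal{A}$. For a given $A\in\Sigma$, surjectivity on $j$-jets is also open in $x$. So it is enough to find one element of $\mathcal{A}$ that meets this requirement at $x$.

Let $\mathcal{P}$ be the space of $\mathbb{C}^r$-valued polynomials of degree at most $j$ in two variables $X_1,X_2$. Let $\mathcal{P}_0\subset\mathcal{P}$ consist of those with no constant term. The inequality $m\ge j(j+3)$ says that $\dim H\ge\dim\mathcal{P}$. So, for some $e\ge0$, there are identifications

$$H=\mathcal{P}\oplus\mathbb{C}^e\qquad\text{and}\qquad\mathbb{C}^c=\mathcal{P}_0\oplus\mathbb{C}^e .$$

Each $f\in\mathcal{P}_0$ is uniquely $X_1f_1+X_2f_2$ with $f_2$ independent of $X_1$. Define

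$$A(u,v)(f,z)=(f-uf_1-vf_2,\ z).$$

This is injective at $(0,0)$. Its image is annihilated by the surjection $H\to\mathbb{C}^r$ that sends $(g,z)$ to $g(u,v)$. Near $x$, the cokernel is therefore the trivial bundle of rank $r$, and the sections coming from $H$ are the polynomials of degree at most $j$. These give all $j$-jets.

*Part 2*: For fixed $x$, the set of $A\in\Sigma$ for which (4.2) is not surjective has codimension

$$c-2r+1=\tfrac12(m+1)(m-4)+1 .$$

This is at least 4 when $m\ge5$. Since $\dim B=2$, a general $A$ avoids these sets for all $x$.

*Part 3*: Fix a point $y\in\mathbb{P}(N_A)$ over $x$. Let $H_y\subset H$ be the space of sections whose value at $x$ lies on the line $y$. It contains the space $K_x$ of sections that vanish at $x$ as a hyperplane.

Given $x'\ne x$, choose homogeneous coordinates with $x=[1:0:0]$ and $x'=[0:1:0]$. Then $K_x=A_0(\mathbb{C}^c)$ and $K_{x'}=A_1(\mathbb{C}^c)$. The surjectivity of (4.2) gives $K_x+K_{x'}=H$. So $H_y$ maps onto the fiber of $N_A$ at $x'$, and vanishing at $x'$ is a condition of codimension $r>2$ on $H_y$. As $x'$ ranges over a surface, a general element of $H_y$ vanishes at no $x'\neq x$. It does not vanish at $x$ either. ∎

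*Proof of Theorem 2*: Take $A$ very general, so that Propositions 4.2 and 6.2 apply, and let $Y=\mathbb{P}(N_A)$. Let $V$ be the graph of a general section of $N_A$. As in the proof of Theorem 1, $V$ is a plane with ample normal bundle whose class is not big.

A general $j$-jet of a surface in $Y$ is transverse to the fibers of $\pi$. It is thus the jet of a local section of $\pi$, and it lifts to the jet of a non-zero local section of $N_A$. By the first bullet of Proposition 6.2, the map that sends $(x,s)\in B\times H$ with $s(x)\ne0$ to the $j$-jet of the graph of $s$ at $[s(x)]$ is dominant. It remains dominant when $s$ is restricted to the dense open set of sections with no zeros. The graphs of these sections are smooth deformations of $V$. This proves the first bullet of the theorem.

By the third bullet of Proposition 6.2, each $y\in Y$ lies on the graph of a section $s$ with no zeros. The section $\bar s$ is then everywhere transverse to zero. By the second bullet of Proposition 6.2 and Lemma 4.1, the pair $(y,\bar s)$ is regular. Proposition 6.1 now gives a strictly strongly positive form in the class $c_m(E_{N_A})=[V]$. This proves the second bullet of the theorem. ∎
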